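\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks*}{Remarks}
\newtheorem*{example*}{Example}
\newtheorem*{definition*}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
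\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\pind}{i}
\DeclareMathOperator{\pres}{r}

\keywords{Harish-Chandra induction, Mackey formula, cuspidal representations, PSH-algebras, general linear groups, finite rings}
\subjclass[2020]{Primary 20G05; Secondary 20C33, 20C15, 16U60.}

\begin{document}

\begin{abstract}
We prove the Mackey formula for the Harish-Chandra functors of Crisp, Meir and Onn, for all Levi subgroups of $\GL_n(R)$ over any finite ring $R$, and we compute the intertwining algebra of every induced cuspidal representation. This proves their conjecture that the smooth representations of the general linear groups over a compact discrete valuation ring form a PSH-algebra.
\end{abstract}

\title{Harish-Chandra series for general linear groups over finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
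\maketitle

\section{Introduction}
Harish-Chandra theory sorts the irreducible complex representations of a finite reductive group into series, indexed by the cuspidal representations of Levi subgroups. It rests on the Mackey formula, and on the description of the intertwining algebra of an induced cuspidal representation by means of a Weyl group; see \cite{DM,HL80}. In this paper we establish both results for all Levi subgroups of $\GL_n(R)$, where $R$ is any finite ring, and more generally for the group of units of any finite ring.

Over a ring, ordinary parabolic induction is hard to decompose even for $\GL_3$; see \cite{Dagar} for recent work. Building on a construction of Dat \cite{Dat}, Crisp, Meir and Onn \cite{CMO1} replaced it by a smaller functor, which is the one studied here. They obtained a Mackey formula for the Siegel Levi subgroup of $\mathrm{Sp}_4$ over principal ideal rings of length two \cite[Section 5]{CMO1}. In \cite{CMO2} they proved both of the above results for the diagonal subgroup of $\GL_n(R)$, with $R$ commutative.

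Over a finite field, the Mackey formula for the other Levi subgroups of $\GL_n$ is the Hopf axiom in Zelevinsky's PSH-algebra \cite{Zelevinsky}. The same axiom is conjectured to hold over every compact discrete valuation ring in \cite[Conjecture 1.1]{CMO3}. That paper reduces the conjecture to representations associated with nilpotent matrices. It verifies the axiom on the series of strongly cuspidal representations, on the larger algebra of strongly semisimple representations, and on certain nilpotent families in length two. It also poses the problem of describing the cuspidal representations. To our knowledge both questions have remained open; the recent `Jordan induction' of Chen \cite{Chen} defines a different product on the same groups. We prove the conjecture, and give a recursive construction of all the cuspidal representations.

The proof requires the passage from $\GL_n(R)$ to arbitrary unit groups. The key point (Lemma~\ref{lem:subring}) is that if $I$ is a nilpotent ideal in a finite ring, then the stabiliser of any linear character of $1+I$ is the unit group of a subring. Clifford theory can therefore be iterated without leaving the class of unit groups. The process ends at a Heisenberg representation, above which only general linear groups over finite fields remain, and we show that every step respects the induction functors. The descent through subrings is modelled on the work of Halasi \cite{Halasi1} and Boyarchenko \cite{Boyarchenko} on Gutkin's conjecture for algebra groups; see also \cite{Halasi2} for unit groups of split basic algebras. The compatibility of the functors with Clifford theory originates in \cite[Section 3]{CMO1}. The treatment of the Heisenberg representation follows a pattern familiar from \cite{BK} and \cite{SS}.

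\subsection*{Notation and definitions.}
Rings are associative with $1$, subrings contain $1$, and ideals are two-sided. Representations are complex and finite-dimensional. Throughout, $A$ is a nonzero finite ring with Jacobson radical $J$, and $G=A^\times$. For any finite ring $B$ we write $\ol B$ for the quotient of $B$ by its radical $J(B)$.

A \emph{decomposition} of length $r$ in $A$ is a tuple $\ba=(a_1,\dots,a_r)$ of pairwise orthogonal idempotents with sum $1$. Terms equal to zero are allowed. We put
\[
A_\ba=\bigoplus_i a_iAa_i,\qquad L_\ba=A_\ba^\times,\qquad U_\ba=1+\sum_{i<j}a_iAa_j,\qquad V_\ba=1+\sum_{i>j}a_iAa_j,
\]
and we drop the subscript on these groups when $\ba$ is understood. The group $L$ normalises $U$ and $V$, and it is the stabiliser of $\ba$ under conjugation by $G$. If $\xi$ is a linear character of a subgroup $H\subseteq G$, we write $e_\xi=|H|^{-1}\sum_{h\in H}\xi(h)^{-1}h\in\C[G]$. When $\xi$ is trivial this idempotent is denoted by $e_H$. The functors of \cite{CMO1} are
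\[
\pind_\ba:\Rep(L)\to\Rep(G),\qquad X\mapsto \C[G]e_Ue_V\otimes_{\C[L]}X,
\]
\[
\pres_\ba:\Rep(G)\to\Rep(L),\qquad Y\mapsto e_Ue_VY.
\]
They are adjoint, because evaluation at $e_Ue_V$ identifies $\Hom_G(\C[G]e_Ue_V,Y)$ with $e_Ue_VY$.

Let $[r]=\{1,\dots,r\}$. Given a decomposition $\bc$ of length $s$ and any map $f:[s]\to[r]$, let $f\bc$ be the decomposition whose $i$th term is $\sum_{f(k)=i}c_k$. If $\ba=f\bc$ we say that $\bc$ \emph{refines} $\ba$. In this case $\bc$ is also a decomposition in the ring $A_\ba$, with associated groups $L_\bc$, $U_\bc\cap L_\ba$ and $V_\bc\cap L_\ba$. The resulting functors between $\Rep(L_\bc)$ and $\Rep(L_\ba)$ are denoted by $\pind_\bc^\ba$ and $\pres_\bc^\ba$.

For $g\in G$ we write ${}^g\ba=g\ba g^{-1}$ and $\ba^g=g^{-1}\ba g$. If $\sigma$ is a representation of $H\subseteq G$, then $g^*\sigma=\sigma\circ\Ad_g^{-1}$ is a representation of $gHg^{-1}$. Two decompositions $\bb$ and $\ba$ \emph{commute} if all their terms do. The products $b_ja_i$, ordered lexicographically by $(j,i)$, then form a common refinement $\bb\cdot\ba$, and $L_{\bb\cdot\ba}=L_\bb\cap L_\ba$. For arbitrary $\bb$ and $\ba$ we let $W(\bb,\ba)$ be a set of representatives for
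\[
L_\bb\,\backslash\,\{g\in G\ |\ {}^g\ba\text{ commutes with }\bb\}\,/\,L_\ba .
\]

\begin{definition*}
A \emph{pair} $(\ba,\rho)$ consists of a decomposition $\ba$ and a class $\rho\in\Irr(L_\ba)$. It is \emph{cuspidal} if no term of $\ba$ is zero, and $\pres^\ba_\bc\rho=0$ for every refinement $\bc$ having more nonzero terms than $\ba$. When $\ba=(1)$ we also call $\rho$ cuspidal. Two pairs are \emph{associate} if they become $G$-conjugate after the terms of one decomposition are reordered. If $\ba$ has length $r$, then $W_\rho\subseteq S_r$ is the group of reorderings which take $(\ba,\rho)$ to a $G$-conjugate of itself.
\end{definition*}

\begin{example*}
Let $A=M_n(R)$, where $R$ is a finite local ring. Direct summands of $R^n$ are free, so a decomposition is determined up to conjugacy by the ranks of its terms. We may thus take $L_\ba=\GL_{n_1}(R)\times\dots\times\GL_{n_r}(R)$ to be block-diagonal, and $U_\ba$ and $V_\ba$ to be the block-unitriangular groups. If $\bb$ is of the same form, with block sizes $m_j$, then the double coset of $w\in W(\bb,\ba)$ is determined by the ranks of the terms of $\bb\cdot{}^w\ba$. So $W(\bb,\ba)$ is indexed by the matrices of non-negative integers with row sums $m_j$ and column sums $n_i$. It may be chosen to be a set of permutation matrices representing $(\prod_j S_{m_j})\backslash S_n/(\prod_i S_{n_i})$. A pair $(\ba,\rho_1\boxtimes\dots\boxtimes\rho_r)$, with all $n_i>0$, is cuspidal if and only if each $\rho_i$ is cuspidal, and $W_\rho$ consists of the permutations that preserve the sequence $(n_i,\rho_i)_i$. If $R$ is a product of local rings, as is every finite commutative ring, then the groups, the functors and the sets $W(\bb,\ba)$ are the corresponding products.
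\end{example*}

\begin{example*}
Taking $A$ to be the endomorphism ring of a finite module $M$ gives $G=\operatorname{Aut}(M)$, and the decompositions in $A$ are the ordered direct-sum decompositions of $M$. Taking $A$ to be a finite quotient of a hereditary order gives the congruence quotients of the parahoric subgroups of $\GL_n$ over a local field.
\end{example*}

\section{Main results}
The following theorems hold for every finite ring $A$, with no condition on its characteristic or on the size of its residue fields.

\begin{theorem}\label{thm:mackey}
For all decompositions $\ba$ and $\bb$ there is an isomorphism of functors
\[
\pres_\bb\circ\pind_\ba\;\cong\bigoplus_{w\in W(\bb,\ba)}\pind^{\bb}_{\bb\cdot{}^w\ba}\circ\, w^*\circ\pres^{\ba}_{\bb^w\cdot\ba}
\]
from $\Rep(L_\ba)$ to $\Rep(L_\bb)$.
\end{theorem}

For representations induced from cuspidal pairs we can determine the full intertwining algebra.

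\begin{theorem}\label{thm:series}\quad
\begin{enumerate}[\rm(a)]
\item Every irreducible representation of $G$ occurs in $\pind_\ba\rho$ for some cuspidal pair $(\ba,\rho)$. The representations induced from two cuspidal pairs are isomorphic if the pairs are associate, and are disjoint otherwise.
\item For each cuspidal pair $(\ba,\rho)$ the group $W_\rho$ is a product of symmetric groups, and there is an isomorphism of algebras $\End_G(\pind_\ba\rho)\cong\C[W_\rho]$.
\end{enumerate}
\end{theorem}

The proof yields a construction of the irreducible representations, in which the cuspidal ones are easy to recognise.

\begin{theorem}\label{thm:construction}
There is a finite family of subrings $B_t\subseteq A$, and for each $t$ a representation $\kappa_t$ of $B_t^\times$ that is irreducible on $1+J(B_t)$, such that
\[
\bigsqcup_t\Irr\big(\ol{B_t}^{\times}\big)\to\Irr(G),\qquad \sigma\mapsto\Ind_{B_t^\times}^G(\kappa_t\otimes\sigma)
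\]
is a bijection. The image of $\sigma$ is cuspidal if and only if $\ol{B_t}\cong M_m(\F_q)$ for some $m$ and $q$, and $\sigma$ is a cuspidal representation of $\GL_m(\F_q)$.
\end{theorem}

For a finite local ring $R$, let $\cR(R)=\bigoplus_{n\geq0}\Z\Irr(\GL_n(R))$. The functors $\pind$ for the Levi subgroups with two blocks define a product $\circ$ on $\cR(R)$, and the sum of the corresponding functors $\pres$ defines a coproduct $\Delta$. For a compact discrete valuation ring the same definition is made with smooth representations \cite[Section 1.2]{CMO3}. Recall from \cite[1.4]{Zelevinsky} that a \emph{PSH-algebra} is a connected graded Hopf algebra over $\Z$ with a homogeneous orthonormal basis, for which the product and coproduct are adjoint and have non-negative structure constants.

\begin{corollary}\label{cor:psh}
If $R$ is a finite local ring or a compact discrete valuation ring, then $\cR(R)$ is a PSH-algebra. In particular, Conjecture 1.1 of \cite{CMO3} is true.
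\end{corollary}

We can also count the cuspidal representations. Call a conjugacy class in $\GL_d(R)$ \emph{indecomposable} if it meets no proper block-diagonal subgroup, and let $\mu$ be the M\"obius function.

\begin{corollary}\label{cor:counting}
Let $R$ be a finite local ring. Let $\gamma_d$ be the number of cuspidal representations of $\GL_d(R)$, and let $\iota_d$ be the number of its indecomposable conjugacy classes. Then
\[
\sum_{n\geq0}|\Irr(\GL_n(R))|\,x^n=\prod_{d,k\geq1}(1-x^{dk})^{-\gamma_d}\qquad\text{and}\qquad \gamma_n=\sum_{d\mid n}\mu(n/d)\,\iota_d .
\]
\end{corollary}

\begin{remarks*}\quad
\begin{enumerate}[$\square$]
\item Theorems 1 and 2 of \cite{CMO2} are the case of Theorems \ref{thm:mackey} and \ref{thm:series}(b) in which $A=M_n(R)$, the ring $R$ is commutative, and $\ba=\bb$ consists of the primitive diagonal idempotents. We do not use those results.
\item By Corollary \ref{cor:psh} and Zelevinsky's structure theorems \cite[2.2 and 3.1]{Zelevinsky}, $\cR(R)$ is a tensor product of copies of the ring of symmetric functions, one for each cuspidal representation. The multiplicities in a product of two irreducible representations are therefore products of Littlewood--Richardson coefficients.
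\item The family $(B_t,\kappa_t)$ is produced by a terminating recursion, each step of which involves the orbits of a group on a set of linear characters. We do not list these orbits. For $\GL_n(\Z/p^2\Z)$, doing so would include the classification of modules over $\F_p[x]$ together with the representations of their automorphism groups.
\end{enumerate}
\end{remarks*}

\section{Proofs}
We shall transport Theorems \ref{thm:mackey} and \ref{thm:series} from the semisimple case, where they are classical.

\begin{lemma}\label{lem:semisimple}
Theorems \ref{thm:mackey} and \ref{thm:series} hold if $A$ is semisimple.
\end{lemma}

\begin{proof}
The ring $A$ is a product of matrix rings over finite fields, and the groups, the functors and the sets $W(\bb,\ba)$ are products accordingly. Each term of a cuspidal pair lies in a single factor, since otherwise it could be split by a central idempotent without changing the group $L$. So we may assume that $G=\GL_n(\F_q)$.

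By \cite[Theorem 2.4]{HL94}, right multiplication by $e_V$ is a bijection $\C[G]e_U\to\C[G]e_V$. Our functors are therefore the usual Harish-Chandra functors. In view of the first example above, Theorem \ref{thm:mackey} is then the usual Mackey formula \cite[Theorem 5.1]{DM}. Theorem \ref{thm:series} is the description of the Harish-Chandra series of $\GL_n(\F_q)$, which goes back to Green \cite{Green}; see \cite[Chapter 6]{DM}, \cite{HL80} and \cite[Section 9]{Zelevinsky}.
\end{proof}

To compare different rings it is convenient to treat all decompositions at once. Let $\cP_r(A)$ be the finite set of $G$-conjugacy classes $[\ba,\sigma]$ of pairs in which $\ba$ has length $r$. Since $L_\ba$ is the stabiliser of $\ba$, the free abelian group $\Z\cP_r(A)$ is the direct sum of the groups $\Z\Irr(L_\ba)$, with $\ba$ running over representatives of the conjugacy classes of decompositions. We extend the notation $[\ba,\sigma]$ additively to reducible $\sigma$. Each map $f:[s]\to[r]$ gives a homomorphism
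\[
f_*:\Z\cP_s(A)\to\Z\cP_r(A),\qquad [\bc,\sigma]\mapsto[f\bc,\pind_\bc^{f\bc}\sigma].
\]
Let $f^*$ be its transpose with respect to the given bases. By adjunction,
\[
f^*[\ba,\pi]=\sum_\bc\,[\bc,\pres^\ba_\bc\pi],
\]
where $\bc$ runs over representatives of the $L_\ba$-conjugacy classes of decompositions with $f\bc=\ba$. We write $\varepsilon_r$ for the map $[r]\to[1]$.

\begin{lemma}\label{lem:square}
Identify $[sr]$ with $[s]\times[r]$ lexicographically, and let $\alpha:[sr]\to[r]$ and $\beta:[sr]\to[s]$ be the projections. Theorem \ref{thm:mackey} holds for $A$ if and only if, for all $r$ and $s$,
\begin{equation}\label{eq:square}
(\varepsilon_s)^*(\varepsilon_r)_*=\beta_*\alpha^*\ :\ \Z\cP_r(A)\to\Z\cP_s(A).
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side sends $[\ba,\sigma]$ to $\sum_\bb[\bb,\pres_\bb\pind_\ba\sigma]$, the sum being over the $G$-classes of decompositions of length $s$. The decompositions $\bc$ with $\alpha\bc=\ba$ are exactly the products $\bb'\cdot\ba$, where $\bb'=\beta\bc$ commutes with $\ba$. So the right-hand side sends $[\ba,\sigma]$ to
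\[
\sum_{\bb'}\big[\bb',\pind^{\bb'}_{\bb'\cdot\ba}\pres^\ba_{\bb'\cdot\ba}\sigma\big],
\]
the sum being over the $L_\ba$-classes of such $\bb'$. The classes that are $G$-conjugate to a given $\bb$ are represented by the $\bb^w$ with $w\in W(\bb,\ba)$, and $[\bb^w,\tau]=[\bb,w^*\tau]$. Thus \eqref{eq:square} says that the two functors in Theorem \ref{thm:mackey} have isomorphic values on every irreducible $\sigma$. Both functors are given by tensor product with a bimodule, and a $\C[L_\bb]$-$\C[L_\ba]$ bimodule $E$ is isomorphic to $\bigoplus_\sigma(E\otimes_{\C[L_\ba]}\sigma)\otimes\sigma^\vee$. Hence this condition is equivalent to an isomorphism of functors.
\end{proof}

We shall use the following elementary facts about the groups attached to a decomposition. Put $G_0=1+J$. For a subgroup $H\subseteq G$ let $H_0=H\cap G_0$, and let $\ol H=H/H_0$.

\begin{proposition}\label{prop:facts}
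Let $\ba$ be a decomposition, let $I$ be a nilpotent ideal of $A$, and let $N=1+I$.
\begin{enumerate}[\rm(a)]
\item Multiplication $U\times L\times V\to G$ is injective, and it maps $(U\cap N)\times(L\cap N)\times(V\cap N)$ onto $N$.
\item $U$ is generated by the subgroups $1+a_iAa_j$ with $i<j$, and $U\cap N$ by the subgroups $1+a_iIa_j$ with $i<j$. The same holds for $V$, with $i>j$.
\item If $\ba'$ is a reordering of $\ba$ and $U'=U_{\ba'}$, then $U'_0=(U'_0\cap U_0)(U'_0\cap V_0)$.
\item The groups $\ol G$, $\ol L$, $\ol U$, $\ol V$ are those attached to the decomposition $\ol\ba$ in $\ol A$. Every decomposition in $\ol A$ lifts to $A$, uniquely up to conjugation by $G_0$. An idempotent is zero, or primitive, if and only if its image in $\ol A$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
The injectivity in (a) holds because $U\cap L$ and $UL\cap V$ are trivial. The rest of (a), and part (c), follow by counting, since every ideal $I$ is the direct sum of the $a_iIa_j$. Part (b) is row reduction. Part (d) is the lifting of units and idempotents modulo a nilpotent ideal \cite[\S21]{Lam}; if $\ba$ and $\ba'$ have the same image, then $\sum_ia'_ia_i\in G_0$ conjugates $\ba$ to $\ba'$.
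\end{proof}

Let $I$ be a nilpotent ideal, and let $\xi$ be a linear character of $1+I$. For $x,y\in A$ such that $xy$ and $yx$ lie in $I$, define
\[
\{x,y\}=\xi(1+xy)\,\xi(1+yx)^{-1}.
\]
Then $\{y,x\}=\{x,y\}^{-1}$, and whenever the right-hand sides are defined we have
\begin{align}
\{x+x'+xyx',y\}&=\{x,y\}\{x',y\},\label{eq:sum}\\
\{xx',y\}&=\{x,x'y\}\{x',yx\}.\label{eq:product}
\end{align}
Indeed, for $z=x+x'+xyx'$ one has $1+zy=(1+xy)(1+x'y)$ and $1+yz=(1+yx)(1+yx')$, which gives \eqref{eq:sum}. In \eqref{eq:product} the factors $\xi(1+x'yx)^{\pm1}$ cancel. These are the relations satisfied by the Dennis--Stein symbols in algebraic $K$-theory \cite{DS}. We put
\[
A(\xi)=\big\{x\in A\ \big|\ \{x,y\}=1\text{ for all }y\in I\big\},
\]
and for each subgroup $H\subseteq G$ we let $H(\xi)$ be the stabiliser of $\xi$ in $H$.

\begin{lemma}\label{lem:subring}\quad
\begin{enumerate}[\rm(a)]
\item Suppose that $y\in A$ satisfies $\{x,y\}=1$ for all $x\in I$. Then $x\mapsto\{x,y\}$ is a homomorphism on the additive group of those $x\in A$ for which $xy,yx\in I$.
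\item $A(\xi)$ is a subring of $A$ containing $I$, and $A(\xi)^\times=G(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $x'\in I$, relation \eqref{eq:sum} gives $\{x+(1+xy)x',y\}=\{x,y\}$. Since $1+xy$ is a unit, $\{x,y\}$ depends only on the coset $x+I$. For arbitrary $x$ and $x'$ in the given group we have $xyx'\in I$, so \eqref{eq:sum} now reads $\{x+x',y\}=\{x,y\}\{x',y\}$.

(b) For $g\in G$ and $y\in I$ we have $1+gy=g(1+yg)g^{-1}$, and $y\mapsto yg$ permutes $I$. Hence $G\cap A(\xi)=G(\xi)$. In particular $A(\xi)$ contains $1+I$. For $x,y\in I$ it follows from \eqref{eq:sum} that
\[
\{x,y\}=\{x,y\}\{1,y\}=\{1+x+xy,y\}=1.
\]
Thus $I\subseteq A(\xi)$, and part (a) applies to every $y\in I$. It shows that $A(\xi)$ is an additive subgroup, while \eqref{eq:product} shows that $A(\xi)$ is closed under multiplication. Finally, $A(\xi)^\times=G\cap A(\xi)$ because $G$ is finite.
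\end{proof}

We call a linear character $\theta$ of $1+I$ \emph{tracial} if $A(\theta)=A$. Such a character is $G$-invariant, and its restriction to $1+(I\cap A_\ba)$ is tracial for the ring $A_\ba$. Any linear character $\xi$ of $1+I$ is tracial for the ring $A(\xi)$. We say that a representation of a subgroup $H\subseteq G$ \emph{lies over} $\theta$ if $H\cap(1+I)$ acts on it through $\theta$.

\begin{lemma}\label{lem:dichotomy}
Let $\theta$ be a tracial character of $1+I$. At least one of the following holds:
\begin{enumerate}[\rm(i)]
\item there is an ideal $I'$, with $I\subsetneq I'\subseteq J$, such that $(1+I')/\ker\theta$ is abelian;
\item $G_0$ has exactly one irreducible representation lying over $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the ideal $S=\{x\in J\ |\ xJ+Jx\subseteq I\}$, which contains $I$. The symbol attached to $\theta$ is defined on $S\times J$. It is trivial whenever one argument lies in $I$, so it is biadditive on $S\times J$ by Lemma~\ref{lem:subring}(a). For $x\in S$, $y\in J$ and $z\in A$, relation \eqref{eq:product} gives
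\[
\{zx,y\}=\{x,yz\}\qquad\text{and}\qquad\{xz,y\}=\{x,zy\}.
\]
It follows that $I'=\{x\in S\ |\ \{x,y\}=1\text{ for all }y\in S\}$ is an ideal containing $I$. Taking $z\in J$, so that $xz\in I$, we also see that the symbol is trivial on $S\times J^2$. Hence $S\cap J^2\subseteq I'$.

Next we compute the commutator $[1+x,1+y]=(1+x)(1+y)(1+x)^{-1}(1+y)^{-1}$ for $x,y\in S$. Put $y'=y(1+x)^{-1}$ and $y''=y'(1+y')^{-1}$. Then
\[
(1+x)(1+y)(1+x)^{-1}=(1+xy'')(1+y')\qquad\text{and}\qquad 1+y=(1+y')(1+y''x).
\]
So the commutator is the product of $1+xy''$ with a conjugate of $(1+y''x)^{-1}$, and it lies in $1+I$. Since $\theta$ is $G$-invariant, and $y''-y\in yJ\subseteq I$, we obtain
\begin{equation}\label{eq:commutator}
\theta([1+x,1+y])=\{x,y''\}=\{x,y\}.
\end{equation}
Thus (i) holds if $I'\neq I$.

Suppose that $I'=I$. Then $J^2\subseteq I$, for otherwise the last power of $J$ not contained in $I$ would lie in $S\cap J^2\subseteq I'$. So $S=J$, and the symbol is nondegenerate on $J/I$. Let $\chi$ be the character of an irreducible representation of $G_0$ lying over $\theta$. By \eqref{eq:commutator} we have $\chi(1+y)=\{x,y\}\chi(1+y)$ for all $x,y\in J$, and so $\chi$ vanishes outside $1+I$. Any two such characters are therefore proportional, and hence equal. At least one exists, since every constituent of $\Ind_{1+I}^{G_0}\theta$ lies over $\theta$.
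\end{proof}

The next lemma is a version, for linear characters, of the compatibility with Clifford theory found in \cite[Section 3]{CMO1}. We include the short proof.

\begin{lemma}\label{lem:clifford}
Let $I$ be a nilpotent ideal, let $\xi$ be a linear character of $N=1+I$, and let $\ba$ be a decomposition. Write $\psi$ for the restriction of $\xi$ to $L\cap N$.
\begin{enumerate}[\rm(a)]
\item The terms of $\ba$ all lie in $A(\xi)$ if and only if $\xi$ is trivial on $U\cap N$ and on $V\cap N$.
\end{enumerate}
Assume that these conditions hold, and let $\pind'_\ba$ be the induction functor for the ring $A(\xi)$. Thus $\pind'_\ba$ is defined by the subgroups $L(\xi)$, $U(\xi)$ and $V(\xi)$ of $G(\xi)$.
\begin{enumerate}[\rm(a)]\setcounter{enumi}{1}
\item We have $e_\xi=e_{U\cap N}\,e_\psi\,e_{V\cap N}$, and the stabiliser of $\psi$ in $L$ is $L(\xi)$.
\item If $\sigma$ is a representation of $L(\xi)$ lying over $\xi$, then $\pind'_\ba\sigma$ lies over $\xi$, and
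\[
\pind_\ba\Ind_{L(\xi)}^L\sigma\cong\Ind_{G(\xi)}^G\pind'_\ba\sigma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $y\in a_iIa_j$ with $i\neq j$, then $\{a_i,y\}=\xi(1+y)$. With Proposition \ref{prop:facts}(b) this gives one implication. For the converse, note that for any $y\in I$ we have
\[
1+a_iy=\Big(\prod_{j\neq i}(1+a_iya_j)\Big)(1+a_iya_i)\qquad\text{and}\qquad 1+ya_i=(1+a_iya_i)\prod_{j\neq i}(1+a_jya_i).
\]
If $\xi$ is trivial on $U\cap N$ and $V\cap N$, then it takes the value $\xi(1+a_iya_i)$ on both of these elements.

(b) Both assertions follow from Proposition \ref{prop:facts}(a). For the second, observe that the $L$-conjugates of $\xi$ are trivial on $U\cap N$ and $V\cap N$, and so are determined by their restrictions to $L\cap N$.

(c) The idempotent $e_\psi$ is central in $\C[L(\xi)]$ and acts as the identity on $\sigma$. By (b) we have
\[
e_Ue_Ve_\psi=e_Ue_\xi e_V\qquad\text{and}\qquad e_{U(\xi)}e_{V(\xi)}e_\psi=e_{U(\xi)}e_\xi e_{V(\xi)}.
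\]
As $e_\xi$ is central in $\C[G(\xi)]$, the second equality shows that $\pind'_\ba\sigma$ lies over $\xi$. The two representations to be compared are the tensor products of $\sigma$ with the $\C[G]$-$\C[L(\xi)]$ bimodules
\[
E=\C[G]e_Ue_\xi e_V\qquad\text{and}\qquad E'=\C[G]e_{U(\xi)}e_\xi e_{V(\xi)}.
\]
Since $e_\xi ge_\xi=0$ for $g\notin G(\xi)$, we have
\[
e_\xi e_Ue_\xi=[U:U(\xi)]^{-1}e_{U(\xi)}e_\xi\qquad\text{and}\qquad e_\xi e_Ve_\xi=[V:V(\xi)]^{-1}e_{V(\xi)}e_\xi .
\]
The first formula, together with $e_U=e_Ue_{U(\xi)}$, gives $\C[G]e_Ue_\xi=\C[G]e_{U(\xi)}e_\xi$. Hence $h\mapsto he_V$ is a surjective bimodule map $E'\to E$. The second formula gives $he_Ve_\xi=[V:V(\xi)]^{-1}h$ for $h\in E'$, so this map is also injective.
\end{proof}

For a tracial character $\theta$, let $\cP_r(A,\theta)\subseteq\cP_r(A)$ be the set of classes $[\ba,\sigma]$ such that $\sigma$ lies over $\theta$. Lemma \ref{lem:clifford}(c), applied to the rings $A_\ba$ and the restrictions of $\theta$, shows that each $f_*$ maps $\Z\cP_s(A,\theta)$ into $\Z\cP_r(A,\theta)$. A family of bijections between disjoint unions of sets of this kind, one bijection for each $r$, will be called \emph{compatible} if its linear extension commutes with all the maps $f_*$.

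We now take the two cases of Lemma \ref{lem:dichotomy} in turn.

\begin{proposition}\label{prop:abelian}
Suppose that $\theta$ and $I'$ are as in Lemma \ref{lem:dichotomy}\,{\rm(i)}. Let $\Xi$ be the set of linear characters of $1+I'$ that extend $\theta$, and let $\xi$ run over representatives of the $G$-orbits in $\Xi$. Then the maps
\[
\bigsqcup_\xi\cP_r(A(\xi),\xi)\to\cP_r(A,\theta),\qquad[\ba,\sigma]\mapsto\big[\ba,\Ind_{L_\ba(\xi)}^{L_\ba}\sigma\big]
\]
are compatible bijections.
\end{proposition}

\begin{proof}
Write $N=1+I$ and $N'=1+I'$, and fix a decomposition $\ba$. The abelian group $N'/\ker\theta$ is generated by the images of $U\cap N'$, $L\cap N'$ and $V\cap N'$, and we claim that it is their direct product. Indeed, suppose that a product $ulv$ of elements of these groups lies in $\ker\theta$. Then $u,l,v\in N$ by Proposition \ref{prop:facts}(a), and $\theta(u)=\theta(v)=1$ by Lemma \ref{lem:clifford}(a). So all three factors lie in $\ker\theta$.

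Let $\Xi_\ba$ be the set of $\xi\in\Xi$ such that $A(\xi)$ contains the terms of $\ba$. The claim and Lemma \ref{lem:clifford}(a) show that restriction is an $L$-equivariant bijection from $\Xi_\ba$ to the set of irreducible representations of $L\cap N'$ lying over $\theta$. Now apply the Clifford correspondence \cite[Theorem 6.11]{Isaacs} to the normal subgroup $L\cap N'$ of $L$. It says that each irreducible representation of $L$ lying over $\theta$ has the form $\Ind_{L(\xi)}^L\sigma$, with $\xi\in\Xi_\ba$ and with $\sigma\in\Irr(L(\xi))$ lying over $\xi$; that all these induced representations are irreducible; and that $(\xi,\sigma)$ is unique up to $L$-conjugacy.

Thus $\cP_r(A,\theta)$ is in bijection with the set of $G$-conjugacy classes of such triples $(\ba,\xi,\sigma)$. Sorting the triples by the orbit of $\xi$, and using $G(\xi)=A(\xi)^\times$, we obtain the stated bijection.

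For the compatibility, let $\bc$ be a decomposition in $A(\xi)$ and let $\ba=f\bc$. Let $\psi$ be the restriction of $\xi$ to $L_\ba\cap N'$. By Lemma \ref{lem:clifford}(b), the stabiliser of $\psi$ in any subgroup $H\subseteq L_\ba$ is $H(\xi)$. Lemma \ref{lem:clifford}(c), applied to the ring $A_\ba$, the character $\psi$ and the decomposition $\bc$, therefore says that our maps commute with $f_*$.
\end{proof}

\textbf{For the next three statements we assume that $\theta$ is a tracial character of $1+I$, and that $\eta$ is the only irreducible representation of $G_0$ lying over $\theta$.} By uniqueness, $\eta$ is $G$-invariant.

\begin{lemma}\label{lem:heisenberg}
For each decomposition $\ba$, the group $L_0$ has exactly one irreducible representation lying over $\theta$, namely the space $\eta^{U_0}$ of $U_0$-fixed vectors. If $\ba'$ is a reordering of $\ba$ and $U'=U_{\ba'}$, then $e_{U_0}e_{U'_0}$ is nonzero on $\eta$.
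\end{lemma}

\begin{proof}
The sets $U_0lV_0$, for $l\in L_0$, partition $G_0$. So the map
\[
\Phi:\C[L_0]\to e_{U_0}\C[G_0]e_{V_0},\qquad h\mapsto e_{U_0}he_{V_0}
\]
is an isomorphism of $\C[L_0]$-bimodules. Let $\theta_L$ be the restriction of $\theta$ to $L\cap(1+I)$. Lemma \ref{lem:clifford}(b) gives $\Phi(e_{\theta_L}h)=e_\theta\Phi(h)$, and our hypothesis gives $\C[G_0]e_\theta\cong\End_\C(\eta)$. Hence $\Phi$ restricts to an isomorphism of bimodules
\[
\bigoplus_\psi\End_\C(\psi)\cong\C[L_0]e_{\theta_L}\xrightarrow{\ \cong\ }\Hom_\C\big(\eta^{V_0},\eta^{U_0}\big),
\]
where $\psi$ runs over the nonempty set of irreducible representations of $L_0$ lying over $\theta$. Each such $\psi$ must then occur in both $\eta^{U_0}$ and $\eta^{V_0}$. If there were two of them, $\psi$ and $\psi'$, then $\Hom_\C(\psi',\psi)$ would occur on the right but not on the left. So there is only one, the bimodule is irreducible, and $\eta^{U_0}\cong\psi$.

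The element $\Phi(e_{\theta_L})$ is nonzero, which means that $e_{U_0}e_{V_0}$ is nonzero on $\eta$. By Proposition \ref{prop:facts}(c) we have $e_{U_0}e_{U'_0}e_{V_0}=e_{U_0}e_{V_0}$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{lem:extension}
There is an extension $\kappa$ of $\eta$ to $G$ such that, for every decomposition $\ba$, the group $U$ acts trivially on $\eta^{U_0}$.
\end{lemma}

\begin{proof}
We first show that $\eta$ has some extension. The ring $A$ is a product of rings of prime-power order, and $\theta$ and $\eta$ factor accordingly. So we may assume that $|A|$ is a power of a prime $p$, and then $G_0$ is a $p$-group. An invariant irreducible representation of $G_0$ extends to $G$ provided that, for each prime $\ell$, it extends to the preimage of a Sylow $\ell$-subgroup of $\ol G$ \cite[Corollary 11.31]{Isaacs}. For $\ell\neq p$ such an extension exists because the order and the index of $G_0$ in this preimage are coprime \cite[Corollary 8.16]{Isaacs}.

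For $\ell=p$, choose a decomposition into primitive idempotents. Then $\ol U$ is a product of full unitriangular groups, so it is a Sylow $p$-subgroup of $\ol G$. Inflate $\psi=\eta^{U_0}$ from $L_0$ to $L_0U$. The restriction of $\Ind_{L_0U}^{G_0U}\psi$ to $G_0$ is $\Ind_{L_0U_0}^{G_0}\psi$, which contains $\eta$ exactly once, by Frobenius reciprocity and Lemma \ref{lem:heisenberg}. This copy of $\eta$ is stable under $G_0U$, because $\eta$ is invariant, and it is the required extension.

Now let $\kappa$ be any extension of $\eta$ to $G$, and let $\ba$ be any decomposition. The group $LU$ preserves $\eta^{U_0}$, and $[U,L_0]\subseteq U_0$. By Schur's lemma and Lemma \ref{lem:heisenberg}, $U$ acts on $\eta^{U_0}$ through an $L$-invariant linear character $\nu_\ba$ of $\ol U$. We must arrange that every $\nu_\ba$ is trivial. These characters have two properties.
\begin{enumerate}[(1)]
\item If $\ba=f\bc$ with $f$ order-preserving, then $U_\ba\subseteq U_\bc$, and $\nu_\bc$ restricts to $\nu_\ba$. This is because $\eta^{(U_\bc)_0}$ is a nonzero subspace of $\eta^{(U_\ba)_0}$.
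\item If $\ba'$ is a reordering of $\ba$ and $U'=U_{\ba'}$, then $\nu_\ba$ and $\nu_{\ba'}$ agree on $U\cap U'$. Indeed, each $u\in U\cap U'$ commutes with the nonzero operator $T=e_{U_0}e_{U'_0}$ on $\eta$, and so $\nu_\ba(u)T=\kappa(u)T=T\kappa(u)=\nu_{\ba'}(u)T$.
\end{enumerate}

Consider first $\ba=(a,1-a)$, where $a$ is primitive. The image of $a$ is an idempotent of rank one in some simple factor $M_m(\F_q)$ of $\ol A$. So $\ol U\cong\F_q^{m-1}$, and $L$ permutes the nonzero elements of this group transitively. It follows that $\nu_\ba$ is trivial unless $|\ol U|=2$, that is, unless $m=q=2$. In that case we can make $\nu_\ba$ trivial by twisting $\kappa$, if necessary, by the sign character of the factor $\GL_2(\F_2)\cong S_3$ of $\ol G$. The primitive idempotents belonging to this factor are all $G$-conjugate, so one twist serves for all of them. It has no effect on the characters attached to primitive idempotents from other factors. We may therefore assume that $\nu_{(a,1-a)}=1$ for every primitive $a$.

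Finally, let $\ba$ be arbitrary. By (1) we may assume that its terms are primitive. Given $i<j$, reorder $\ba$ so that $a_i$ comes first. Properties (2) and (1) show that $\nu_\ba$ agrees with $\nu_{(a_i,1-a_i)}=1$ on $1+a_iAa_j$. These subgroups generate $U$, and so $\nu_\ba=1$.
\end{proof}

Fix $\kappa$ as in Lemma \ref{lem:extension}, and let $\kappa_\ba=\kappa^{U}=\eta^{U_0}$. This is a representation of $L_\ba$ which is irreducible on $L_0$. If $\ba'$ is a reordering of $\ba$, then the nonzero operator $e_{U_0}e_{U'_0}$ commutes with $L$, and so it restricts to an isomorphism $\kappa_{\ba'}\cong\kappa_\ba$.

\begin{proposition}\label{prop:heisenberg}
The maps
\[
\cP_r(\ol A)\to\cP_r(A,\theta),\qquad[\ol\ba,\sigma]\mapsto[\ba,\kappa_\ba\otimes\sigma],
\]
where $\ba$ is any lift of $\ol\ba$, are compatible bijections.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:heisenberg}, an irreducible representation of $L$ lies over $\theta$ if and only if its restriction to $L_0$ contains $\eta^{U_0}$. Since $\kappa_\ba$ extends $\eta^{U_0}$, Gallagher's theorem \cite[Corollary 6.17]{Isaacs} says that $\sigma\mapsto\kappa_\ba\otimes\sigma$ is a bijection from $\Irr(\ol L)$ to the set of these representations. We have $g^*\kappa_\ba\cong\kappa_{{}^g\ba}$ for $g\in G$. Proposition \ref{prop:facts}(d) now shows that our maps are well defined and bijective.

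Let $\ba=f\bc$. Since $\pind^\ba_\bc$ preserves the property of lying over $\theta$, it is enough, by adjunction, to show that
\begin{equation}\label{eq:restrict}
\pres^\ba_\bc(\kappa_\ba\otimes\pi)\cong\kappa_\bc\otimes\pres^{\ol\ba}_{\ol\bc}\pi\qquad\text{for all }\pi\in\Irr(\ol{L_\ba}).
\end{equation}
Put $X=U_\bc\cap L_\ba$ and $Y=V_\bc\cap L_\ba$. Let $\bc'$ be the reordering of $\bc$ which lists the fibres of $f$ one after another, each in its original order, and let $\bc''$ be obtained from $\bc'$ by reversing each fibre. Then $U_{\bc'}=X\ltimes U_\ba$ and $U_{\bc''}=Y\ltimes U_\ba$, and the same holds after intersecting all the groups with $G_0$. Hence
\[
(\kappa_\ba)^{X_0}=\kappa_{\bc'}\qquad\text{and}\qquad(\kappa_\ba)^{Y_0}=\kappa_{\bc''},
\]
and by Lemma \ref{lem:extension} the groups $X$ and $Y$ act trivially on these respective spaces. It follows that $e_X=e_Xe_{X_0}$ acts on $\kappa_\ba\otimes\pi$ as $e_{X_0}\otimes e_{\ol X}$, and likewise $e_Y$ acts as $e_{Y_0}\otimes e_{\ol Y}$. Therefore
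\[
e_Xe_Y(\kappa_\ba\otimes\pi)=(e_{X_0}e_{Y_0}\kappa_\ba)\otimes(e_{\ol X}e_{\ol Y}\pi).
\]
The first factor is the image of $e_{X_0}e_{Y_0}e_{(U_\ba)_0}=e_{(U_{\bc'})_0}e_{(U_{\bc''})_0}$ on $\eta$. By Lemma \ref{lem:heisenberg} this image is the whole of $\kappa_{\bc'}\cong\kappa_\bc$, which proves \eqref{eq:restrict}.
\end{proof}

We now drop the assumption on $\theta$ and combine the two cases.

\begin{proposition}\label{prop:reduction}
Let $I$ be a nilpotent ideal of $A$, and let $\theta$ be a tracial character of $1+I$. There is a finite family of subrings $B_t\subseteq A$, and of representations $\kappa_t$ of $B_t^\times$ that are irreducible on $1+J(B_t)$, such that the maps
\[
\bigsqcup_t\cP_r(\ol{B_t})\to\cP_r(A,\theta),\qquad[\ol\ba,\sigma]\mapsto\Big[\ba,\Ind_{L_\ba\cap B_t}^{L_\ba}\big(\kappa_t^{U_\ba\cap B_t}\otimes\sigma\big)\Big]
\]
are compatible bijections. Here $\ba$ is any lift of $\ol\ba$ to $B_t$.
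\end{proposition}

\begin{proof}
We use induction on $|A/I|$. In case (ii) of Lemma \ref{lem:dichotomy}, Proposition \ref{prop:heisenberg} shows that the family consisting of $(A,\kappa)$ alone will do. In case (i), each $\xi\in\Xi$ is a tracial character of $1+I'$ for the ring $A(\xi)$, and $|A(\xi)/I'|<|A/I|$. The inductive hypothesis provides a family for each $\xi$ in a set of orbit representatives. By Proposition \ref{prop:abelian} and the transitivity of ordinary induction, the disjoint union of these families has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mackey}]
Apply Proposition \ref{prop:reduction} with $I=0$, so that $\cP_r(A,\theta)=\cP_r(A)$. This gives isomorphisms
\begin{equation}\label{eq:reduction}
\bigoplus_t\Z\cP_r(\ol{B_t})\cong\Z\cP_r(A)\qquad(r\geq1)
\end{equation}
which preserve the bases and commute with all the maps $f_*$. They therefore commute with the transposes $f^*$ as well. By Lemmas \ref{lem:semisimple} and \ref{lem:square}, the identity \eqref{eq:square} holds for each of the semisimple rings $\ol{B_t}$. So it holds for $A$, and Lemma \ref{lem:square} completes the proof.
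\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}]
We check that the isomorphisms \eqref{eq:reduction} preserve every notion in the statement. They preserve the property that no term of a decomposition is zero, by Proposition \ref{prop:facts}(d). Zero terms may be deleted from a refinement without changing the functors. So, by adjunction, a pair $(\ba,\rho)$ without zero terms is cuspidal if and only if $[\ba,\rho]$ occurs in no $f_*[\bc,\sigma]$ in which $\bc$ is longer than $\ba$ and has no zero terms. Thus cuspidality is preserved.

If $f\in S_r$, then $f_*[\ba,\rho]=[f\ba,\rho]$. So the classes of associate pairs are the orbits of $S_r$ on $\cP_r(A)$, and $W_\rho$ is the stabiliser of $[\ba,\rho]$; these too are preserved. Finally, the multiplicities $m_\pi$ of the irreducible representations in $\pind_\ba\rho$ are the coefficients of $(\varepsilon_r)_*[\ba,\rho]$, and they determine the algebra $\End_G(\pind_\ba\rho)\cong\prod_\pi M_{m_\pi}(\C)$. The theorem for $A$ therefore follows from the theorem for the rings $\ol{B_t}$, which is Lemma \ref{lem:semisimple}.
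\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
The bijection is the case $I=0$, $r=1$ of Proposition \ref{prop:reduction}, and we have just seen that it preserves cuspidality. If $\ol{B_t}$ is not simple, then it has a central idempotent $c\neq0,1$. The functor $\pres_{(c,1-c)}$ is the identity, so $\ol{B_t}^\times$ has no cuspidal representations in our sense. If $\ol{B_t}$ is simple, then it is a matrix ring over a finite field, and our notion of cuspidality is the usual one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:psh}]
Suppose first that $R$ is finite. It is clear that $\cR(R)$ is graded and connected, that the structure constants are non-negative, and that $\circ$ and $\Delta$ are adjoint. For order-preserving maps, the identity $(f'f)_*=f'_*f_*$ holds for semisimple rings by the transitivity of Harish-Chandra induction. It holds for $M_n(R)$ by \eqref{eq:reduction}. Hence $\circ$ is associative, and $\Delta$ is coassociative.

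It remains to check the Hopf axiom. Let $\pi_1$ and $\pi_2$ be representations of $\GL_{n_1}(R)$ and $\GL_{n_2}(R)$. The component of $\Delta(\pi_1\circ\pi_2)$ in bidegree $(m_1,m_2)$ is $\pres_\bb\pind_\ba(\pi_1\boxtimes\pi_2)$, where $\ba$ and $\bb$ have block sizes $(n_1,n_2)$ and $(m_1,m_2)$. By Theorem \ref{thm:mackey} this is a sum over the $2\times2$ matrices $(k_{ji})$ of non-negative integers with row sums $m_j$ and column sums $n_i$. The term for $(k_{ji})$ is obtained by applying $\pres$ to take each $\pi_i$ to $\GL_{k_{1i}}(R)\times\GL_{k_{2i}}(R)$, and then applying $\pind$ from each $\GL_{k_{j1}}(R)\times\GL_{k_{j2}}(R)$ to $\GL_{m_j}(R)$. These terms add up to the component of $\Delta(\pi_1)\circ\Delta(\pi_2)$ in the same bidegree.

If $R$ is a compact discrete valuation ring with maximal ideal $\mathfrak p$, then $\cR(R)$ is the union of the groups $\cR(R/\mathfrak p^\ell)$ under inflation, and the inclusions respect both operations \cite[Section 1.2]{CMO3}. So the axioms hold in $\cR(R)$ too.
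\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:counting}]
The classes of associate cuspidal pairs for $\GL_n(R)$ are the multisets of cuspidal representations $\rho$ of the groups $\GL_{d(\rho)}(R)$, with multiplicities $k_\rho$ satisfying $\sum_\rho k_\rho d(\rho)=n$. By Theorem \ref{thm:series}, the series of such a pair is in bijection with $\Irr(\prod_\rho S_{k_\rho})$, and these series partition $\Irr(\GL_n(R))$. Each $\rho$ thus contributes a factor $\prod_{k\geq1}(1-x^{d(\rho)k})^{-1}$ to the generating function, which proves the first formula.

The same generating function counts the conjugacy classes of the groups $\GL_n(R)$. These are the isomorphism classes of $R[z,z^{-1}]$-modules that are free of rank $n$ over $R$. Direct summands of such modules are again free over $R$, so the Krull--Schmidt theorem shows that the generating function is $\prod_{n\geq1}(1-x^n)^{-\iota_n}$. Comparing the exponents in the two products gives $\iota_n=\sum_{d\mid n}\gamma_d$, and M\"obius inversion gives the second formula.
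\end{proof}

\end{document}
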